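\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
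\newcommand{\red}{\mathrm{red}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Structure of Riemannian Symmetric Superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches showed that a Riemannian supermanifold with geodesic symmetries and odd transvections comes from a symmetric pair. We assume only the odd transvections. If the underlying manifold is complete, simply connected and positive definite, the supermanifold is the product of an ordinary manifold, of symmetric superspaces from an explicit list, and of a symmetric superspace over Euclidean space given by a module of a quadratic Lie superalgebra. The decomposition extends to indefinite metrics, and we determine exactly the symmetric underlying manifolds over which it always holds.
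\end{abstract}

\section{Introduction}

Cartan's theory of symmetric spaces has two steps: a symmetric space is first written as a quotient $G/K$, and then decomposed into a Euclidean space and factors taken from a list. For supermanifolds the first step is due to Goertsches \cite{Go}, who was led to it by work of Zirnbauer \cite{Zi}. He calls a Riemannian supermanifold symmetric if at each point it has both a geodesic symmetry and infinitesimal transvections in all odd directions. He proves that these spaces are the quotients of symmetric pairs with an invariant metric, and gives several series of examples. Their classification is left open.

We weaken the hypothesis of this result and carry out the second step. Let $M$ be a Riemannian supermanifold with odd transvections whose underlying manifold $M_\red$ is complete and simply connected. Suppose that $M_\red$ is \emph{anisotropic}, by which we mean that no non-zero Killing field is tangent to a parallel isotropic distribution. This holds for every positive definite metric and for every semisimple symmetric space, whatever its signature. Theorem \ref{Main} states that
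\[
M=N\times M_1\times\dots\times M_r\times F(\fh,\fa).
\]
Here $N$ is an ordinary manifold and the $M_i$ are symmetric superspaces of basic classical Lie superalgebras. The last factor is a symmetric superspace with flat underlying manifold, built from a quadratic Lie superalgebra $\fh$ and a completely reducible $\fh$-module $\fa$. In particular, if $M$ has no ordinary factor, the geodesic symmetries exist automatically. If $M_\red$ is positive definite, the $M_i$ belong, up to duality and scaling, to five classical series, a one-parameter family and five exceptional spaces (Table \ref{List}).

Among symmetric underlying manifolds, anisotropy is also necessary for this conclusion (Proposition \ref{Sharp}). The factors $F(\fh,\fa)$ are parametrized by their algebraic data but are not enumerated: they include all purely odd symmetric superspaces, and the number of moduli of these is unbounded.

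The closest earlier results are algebraic. Serganova \cite{Se1} classified the real forms and involutions of the simple Lie superalgebras, so the pairs in our table are not new as pairs. What we add is the reduction to her case, without any assumption on the isometry algebra, and the determination of the definite pairs. Quadratic Lie superalgebras with reductive even part have been described inductively by Benayadi \cite{Ben} and by Albuquerque, Barreiro and Benayadi \cite{ABB}; the even part of our algebras need not be reductive. Purely odd symmetric superspaces were studied by Cort\'es \cite{Co} and Galaev \cite{Ga2}. On the geometric side we use Galaev's version of the de Rham--Wu theorem \cite{Ga1}. Transvections in only some directions are studied for ordinary manifolds by Olmos, Reggiani and Tamaru \cite{ORT}.

Section 2 collects the foundations, Section 3 contains the algebraic part of the proof, and Section 4 the geometric part and the examples. We assume the basic notions of \cite{Go}, whose statements are quoted with the numbering of the arXiv version.

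\section{Foundations}

Supermanifolds are real and connected. As in \cite{Go}, a graded Riemannian metric may induce a metric of any signature on $M_\red$. Algebras and modules are finite-dimensional, and subspaces of super vector spaces are graded. \emph{Isotropic} means totally isotropic, and the zero space counts as definite.

\subsection{Killing Fields and Transvections}

Let $M$ be a Riemannian supermanifold with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The tangent spaces form a vector bundle $E=E_0\oplus E_1$ with connection over $M_\red$, and $E_0=TM_\red$.

For a Killing field $X$ put $A_XY=-(-1)^{|X||Y|}\nabla_YX$, so that the Lie derivative along $X$ is $\nabla_X+A_X$. We call $(X_p,(A_X)_p)$ the \emph{jet} of $X$ at $p$. By \cite[Propositions 4.13 and 4.14]{Go} we have $\nabla_YA_X=-R(Y,X)$, and $X$ is determined by its jet at one point. Since Killing fields preserve $\nabla$, any two of them satisfy
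\begin{equation}\label{Bracket}
[X,Y]=A_XY-(-1)^{|X||Y|}A_YX,\qquad A_{[X,Y]}=[A_X,A_Y]-R(X,Y).
\end{equation}
Moreover, the jet of a Killing field is a parallel section of $E\oplus\operatorname{End}E$ for Kostant's connection \cite{Ko}
\begin{equation}\label{Kostant}
D_v(w,A)=(\nabla_vw+Av,\ \nabla_vA+R(v,w)),\qquad v\in E_0.
\end{equation}

\begin{Def}
A \emph{transvection at $p$} is a Killing field $X$ with $(A_X)_p=0$. We say that $M$ \emph{has odd transvections} if, for every $p\in M_\red$, every vector in $(T_pM)_1$ is the value of a transvection at $p$.
\end{Def}

Thus $M$ is symmetric in the sense of \cite{Go} if it has odd transvections and each $p$ is fixed by an isometry with differential $-\mathrm{id}$ at $p$. We shall need the following results.

\begin{Thm}[Galaev \cite{Ga1}]\label{Wu}
Let $M_\red$ be complete and simply connected. Then $M$ is the product of a flat factor and of factors whose holonomy algebras preserve no proper non-zero non-degenerate subspace of the tangent space. On the flat factor every tangent vector extends to a parallel vector field. On any Riemannian supermanifold, the fibres of a parallel locally direct subsheaf of the tangent sheaf are holonomy invariant.
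\end{Thm}

\begin{Thm}[Bergner {\cite[Corollary 2]{Ber}}]\label{Palais}
An infinitesimal action of a simply connected Lie supergroup on a supermanifold integrates to an action if the reductions of its even vector fields are complete.
\end{Thm}

\subsection{Symmetric Triples}

A Lie superalgebra is \emph{quadratic} if it is equipped with an $\ad$-invariant scalar superproduct $B$.

\begin{Def}
A \emph{symmetric triple} $(\fg,\sigma,B)$ is a real quadratic Lie superalgebra with an isometric automorphism $\sigma$ such that $\sigma^2=1$ and $[\fp,\fp]=\fk$, where $\fk$ and $\fp$ are the $(+1)$- and $(-1)$-eigenspaces of $\sigma$.
\end{Def}

We usually denote the triple by $\fg$. The condition $[\fp,\fp]=\fk$ is equivalent to $\fk$ acting faithfully on $\fp$. In particular $\fk$ contains no non-zero ideal of $\fg$. A \emph{$\sigma$-ideal} is a $\sigma$-invariant ideal. Its orthogonal complement is again a $\sigma$-ideal, so a non-degenerate $\sigma$-ideal is a direct summand. The \emph{dual} of $\fg$ is the triple $\fk\oplus i\fp\subset\fg^\C$.

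Let $G$ be the simply connected Lie supergroup of $\fg$, and $K$ the connected subsupergroup belonging to $\fk$. By \cite[Theorem 4.23 and Proposition 4.27]{Go} there is a unique invariant metric on
\[
M(\fg):=G/K
\]
which equals $B|_\fp$ at the base point, and $M(\fg)$ is a symmetric superspace. Direct sums of triples give products. The manifold $M(\fg)_\red$ is the simply connected symmetric space with triple $\fb/\fz$, where
\begin{equation}\label{Body}
\fb=[\fp_0,\fp_0]\oplus\fp_0,\qquad \fz=\{z\in[\fp_0,\fp_0]\mid [z,\fp_0]=0\}.
\end{equation}
Both are ideals of $\fg_0$. The ideal $\fz$ is the radical of $B|_\fb$ and is central in $\fb$.

\begin{Prop}\label{Integration}
Let $M_\red$ be complete and simply connected, and suppose that for all $p$ every vector in $T_pM$ is the value of a transvection at $p$. Then $M\cong M(\fg)$ for a symmetric triple $\fg$, which is unique up to isomorphism.
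\end{Prop}

\begin{proof}
Fix $p$, let $\fp\cong T_pM$ be the space of transvections at $p$, and put $\fk=[\fp,\fp]$. By (\ref{Bracket}), the bracket of $x,y\in\fp$ has jet $(0,-R(x,y))$, and the Killing fields vanishing at $p$ normalize $\fp$. Hence $\fg=\fk\oplus\fp$ is an ideal in the algebra of all Killing fields. As in \cite{CP,Co}, extend the scalar superproduct of $\fp$ to $\fg$ by
\[
B(\fk,\fp)=0,\qquad B([x,y],[z,w])=-\langle R(x,y)z,w\rangle .
\]
The symmetries of $R$ and its invariance under $\fk$ show that $B$ is well defined, graded-symmetric and invariant. It is non-degenerate because $\fk$ acts faithfully on $\fp$.

Killing fields of a complete pseudo-Riemannian manifold are complete, so Theorem \ref{Palais} applies to every algebra of Killing fields on $M$. The full algebra gives a transitive action. As $\fg$ is an ideal whose values span $T_pM$, its values span all tangent spaces, and $G$ is transitive too. Its isotropy group has Lie superalgebra $\fk$ and is connected, since $M_\red$ is simply connected. Thus $M\cong M(\fg)$.

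Applied to a space $M(\fg)$, this construction returns $\fg$: the action of $\fg$ is faithful, and the elements of $\fp$ are reversed by the geodesic symmetry and hence are transvections. This gives the uniqueness.
\end{proof}

\subsection{Anisotropic Manifolds}

\begin{Def}
A pseudo-Riemannian manifold is \emph{anisotropic} if no non-zero Killing field is everywhere tangent to a parallel isotropic distribution.
\end{Def}

Definite metrics and metrics with irreducible holonomy are anisotropic, and so are the factors of an anisotropic product.

\begin{Lemma}\label{Aniso}
For a purely even symmetric triple $\fb$ the following are equivalent:
\begin{enumerate}
\item[(i)] $M(\fb)$ is anisotropic.
\item[(ii)] $\fb$ has no non-zero isotropic $\sigma$-ideal.
\item[(iii)] $\fb$ is reductive with definite center, that is, $M(\fb)$ is the product of a semisimple symmetric space and a definite flat space.
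\end{enumerate}
\end{Lemma}

\begin{proof}
Recall that the parallel distributions on $M(\fb)$ are exactly the invariant ones. The Killing fields in an isotropic $\sigma$-ideal $\fn$ are tangent to the invariant distribution defined by $\fn\cap\fp$, so (i) implies (ii).

If (ii) holds, all $\sigma$-ideals are non-degenerate. Then $\fb$ is a direct sum of minimal $\sigma$-ideals, each of which is semisimple or abelian. The center lies in $\fp$, so an isotropic line in it would be a $\sigma$-ideal. This gives (iii).

Assume (iii), and let $\fc$ be the space of Killing fields tangent to a parallel isotropic distribution. For $X,Y\in\fc$ we have $\langle\nabla_YX,Z\rangle=-\langle\nabla_ZX,Y\rangle=0$, so $\fc$ is abelian. It is normalized by $\fb$, and $\fs=[\fb,\fb]$ is a semisimple ideal in the algebra of all Killing fields. Therefore $[\fs,\fc]\subset\fs\cap\fc=0$. The value of $X\in\fc$ at any point is thus annihilated by the isotropy algebra of $\fs$, and so is tangent to the flat factor. Being isotropic, it vanishes.
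\end{proof}

\section{The Structure of Symmetric Triples}

\subsection{Two Classes of Triples}

A complex simple Lie superalgebra $\fL$ with $\fL_1\ne0$ is \emph{basic classical} if it is quadratic and $\fL_0$ is reductive.

\begin{Def}
A symmetric triple $\fg$, and the space $M(\fg)$, are called \emph{basic} if $\fp_0\neq0$ and $\fg^\C$ is a direct sum of basic classical ideals which are permuted transitively by $\sigma$ and complex conjugation.
\end{Def}

Such a $\fg$ is simple, or is the sum of two simple ideals exchanged by $\sigma$. The basic triples are therefore known from \cite{Se1}.

For the second class, let $\fh$ be a real quadratic Lie superalgebra. Let $\fa$ be an $\fh$-module with an invariant scalar superproduct, and $\fj\subset\fh$ the kernel of the representation. We call $(\fh,\fa)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\fa_0$ is definite and $\fh_1\fa_0=\fa_1$,
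\item[(A2)] $\fh_0$ acts faithfully on $\fh_1\oplus\fa_0$,
\item[(A3)] $\fj^\perp\subset\fj$.
\end{enumerate}
On the orthogonal sum $\ff(\fh,\fa):=\fh\oplus\fa$ we extend the bracket of $\fh$ by $[h,a]=ha$ and by defining $[a,b]\in\fh$ through $B(h,[a,b])=B(ha,b)$. Then $[\fa,\fa]=\fj^\perp$, so (A3) says that $[[\fa,\fa],\fa]=0$. This gives the Jacobi identity for three elements of $\fa$, and in the other cases it follows from invariance. Put
\[
\fk=\fh_0\oplus\fa_1,\qquad \fp=\fa_0\oplus\fh_1 .
\]
The odd and even parts of the equation $[\fp,\fp]=\fk$ amount to $\fh_1\fa_0=\fa_1$ and to (A2). So $\ff(\fh,\fa)$ is a symmetric triple, and we denote its space by $F(\fh,\fa)$. The underlying manifold is the flat space $\fa_0$. For $\fa=0$ we obtain the purely odd symmetric superspaces.

\begin{Lemma}\label{Positivity}
Let a Lie superalgebra $\fh$ act on $\fa$ preserving a scalar superproduct, and assume \textup{(A1)}. Then every $\fh_0$-invariant subspace of $\fa$ is non-degenerate. In particular $\fa$ is completely reducible under $\fh_0$ and under $\fh$.
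\end{Lemma}

\begin{proof}
The radical $Y$ of such a subspace is $\fh_0$-invariant and isotropic, hence contained in $\fa_1$. Let $y\in Y$ and $\xi\in\fh_1$. Since $\xi^2=\frac12[\xi,\xi]$ preserves $Y$, we have $\langle\xi y,\xi y\rangle=\langle y,\xi^2y\rangle=0$. But $\xi y$ lies in the definite space $\fa_0$, so $\xi y=0$. Thus $y$ is orthogonal to $\fh_1\fa_0=\fa_1$, and $y=0$.
\end{proof}

\subsection{Indecomposable Triples}

\begin{Thm}\label{Dichotomy}
Let $\fg$ be an indecomposable symmetric triple with $\fg_1\ne0$ such that $M(\fg)_\red$ is anisotropic. Then $\fg$ is basic, or $\fg\cong\ff(\fh,\fa)$ for an admissible pair $(\fh,\fa)$.
\end{Thm}

\begin{proof}
Let $\fb$ and $\fz$ be as in (\ref{Body}).

\emph{Step 1. An isotropic $\sigma$-ideal $\fn$ commutes with $\fp_0$, and vanishes if $\fn_1=0$.}
By Lemma \ref{Aniso} the image of $\fn\cap\fb$ in $\fb/\fz$ is zero. Hence $\fn\cap\fp_0=0$, that is, $\fn\subset\fk_0\oplus\fg_1$. It follows that $B([\fp_0,\fn],\fg)=B(\fp_0,[\fn,\fg])=0$. If $\fn_1=0$, then $\fn$ is an ideal contained in $\fk$, so it is zero.

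\emph{Step 2. If $U\neq0$ is a non-degenerate $\sigma$-invariant $\fg_0$-submodule of $\fg_1$, then $\fg=[U,U]\oplus U$.}
Let $U'$ be the orthogonal complement of $U$ in $\fg_1$. From $B([U,U'],\fg_0)=B(U,[U',\fg_0])=0$ we get $[U,U']=0$. Therefore $[U,U]\oplus U$ is a $\sigma$-ideal. The radical of $B$ on it is an isotropic $\sigma$-ideal without odd part, and vanishes by Step 1. The claim follows from indecomposability. Taking $U=\fg_1$ we see that $\fg_0=[\fg_1,\fg_1]$, or equivalently that $\fg_0$ acts faithfully on $\fg_1$.

\emph{Step 3. Either $\fb$ acts nilpotently on $\fg_1$, or no non-zero element of $\fg_1$ commutes with $\fp_0$.}
By Lemma \ref{Aniso}, $\fb$ is a central extension of a reductive Lie algebra. It is thus the direct sum of a semisimple ideal $\fs$ and a nilpotent ideal $\fr$, both of which are ideals of $\fg_0$. Write $\fg_1$ as the sum of $[\fs,\fg_1]$ and the space of $\fs$-invariants, and take the Fitting decomposition of the latter under $\fr$. We obtain $\fg_1=U\oplus U'$, where for large $k$
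\[
U=(\ad\fb)^k\fg_1,\qquad U'=\{x\in\fg_1\mid(\ad\fb)^kx=0\}.
\]
These spaces are orthogonal to each other and invariant under $\fg_0$ and $\sigma$. By Step 2 one of them is zero. Since $\fp_0$ generates $\fb$, this is the claim.

\emph{Step 4. If $U'=0$, then $\fg$ is basic.}
In this case $[\fp_0,\fg_1]\ne0$, and by Step 1 there is no non-zero isotropic $\sigma$-ideal. All $\sigma$-ideals are therefore non-degenerate, hence equal to $0$ or $\fg$. So $\fg$ is simple or the sum of two simple ideals exchanged by $\sigma$. Consequently $\fg^\C$ is a sum of simple ideals $\fL$, permuted transitively by $\sigma$ and conjugation. They are mutually orthogonal, hence quadratic.

By Kac's classification \cite{Kac}, either $\fL_0$ is reductive or $\fL$ is one of $W(n)$ with $n\geq3$, $S(n)$ or $\tilde S(n)$ with $n\ge4$, or $H(n)$ with $n\ge5$. In the standard filtration $\fL=\fL^{-1}\supset\fL^0\supset\cdots$ of these algebras, $\fL^2/\fL^3$ is a purely even, completely reducible $\fL_0$-module with annihilator $\fL_0\cap\fL^2$. A semisimple ideal of $\fL_0$ commutes with the nilpotent ideal $\fL_0\cap\fL^2$, so it annihilates this module. A nilpotent ideal of $\fL_0$ acts on it nilpotently, hence also trivially. The projections of $\fs$ and $\fr$ to $\fL$ would therefore lie in $\fL^2$, and $\fb$ would act nilpotently on $\fL_1$. This contradicts $U'=0$, so $\fL$ is basic classical.

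\emph{Step 5. If $U=0$, then $\fg\cong\ff(\fh,\fa)$.}
Now $\fs$ acts trivially on $\fg_1$, so $\fs=0$ by Step 2. By Lemma \ref{Aniso}, $\fp_0$ is definite and $[\fp_0,\fp_0]=\fz$. Put
\[
\fh=\fk_0\oplus\fp_1,\qquad\fa=\fp_0\oplus\fk_1 .
\]
These are the eigenspaces of the product of $\sigma$ with the parity automorphism. So $\fh$ is a quadratic subalgebra, $\fa$ is an $\fh$-module, and $[\fa,\fa]\subset\fh$. Conditions (A1) and (A2) follow from $[\fp,\fp]=\fk$. The kernel $\fj$ is the orthogonal complement of $[\fa,\fa]$ in $\fh$, and it remains to prove $[\fa,\fa]\subset\fj$.

The ideal $\fz$ of $\fh_0$ acts nilpotently on $\fa$, hence trivially by Lemma \ref{Positivity}. In other words,
\begin{equation}\label{EvenFlat}
[\fa_0,\fa_0]\subset\fj .
\end{equation}
Consider the $\fh$-submodule $\fc=\{c\in\fa\mid[c,\fa]\subset\fj\}$. By Lemma \ref{Positivity} we have an orthogonal decomposition $\fa=\fc\oplus\fa'$. Moreover $[\fa,[\fa,\fa]]\subset\fa'$, because $B([\fa,\fa],[\fa,\fc])=0$.

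Suppose that $\fa'_1\ne0$. The operators $\ad a\circ\ad b$ with $a,b\in\fa_0$ preserve $\fa'_1$, and all sufficiently long products of them vanish. Hence there is a non-zero $\alpha\in\fa'_1$ with $[\fa_0,[\fa_0,\alpha]]=0$. Then $[\fa_0,\alpha]$ is orthogonal to $[\fa_0,\fa_1]$, which is the odd part of $[\fa,\fa]$. So $[\fa_0,\alpha]\subset\fj$. For $\xi\in\fh_1$ and $a\in\fa_0$ we obtain from (\ref{EvenFlat})
\[
[[\xi,a],\alpha]=[\xi,[a,\alpha]]-[a,[\xi,\alpha]]\in\fj+[\fa_0,\fa_0]=\fj .
\]
By (A1) this gives $[\fa_1,\alpha]\subset\fj$. Thus $\alpha\in\fc$, a contradiction.

We conclude that $\fa'\subset\fa_0$. Then $[\fa,\fa]\subset[\fc,\fa]+[\fa_0,\fa_0]\subset\fj$, as required.
\end{proof}

\subsection{The Definite Basic Triples}

We first fix notation. The basic classical algebras are $\fsl(m|n)$ with $m\ne n$, $\psl(n|n)$ with $n\ge2$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$, see \cite{Kac}. Their invariant form is unique up to a scalar, and for the matrix algebras it is $\str(XY)$. The algebra $D(2,1;\alpha)$ is defined by non-zero parameters with $s_1+s_2+s_3=0$ and $\alpha=s_2/s_1$. Its form is proportional to $\sum s_i^{-1}\tr(X_iY_i)$ on the even part $\fsl_2\oplus\fsl_2\oplus\fsl_2$. If two of the $s_i$ agree, it is $\osp(4|2)$. For $F(4)$, the form restricts on the two simple ideals of the even part to multiples of their Killing forms with negative ratio.

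The groups $\SL_2^3$, $\SL_2^3$, $G_2\times\SL_2$ and $\mathrm{Spin}_7\times\SL_2$ act on $\psl(2|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. The odd parts are the modules $(\C^2)^{\otimes3}$, $(\C^2)^{\otimes3}$, $\C^7\otimes\C^2$ and $\C^8\otimes\C^2$. For $\psl(2|2)$, the third factor is the group of automorphisms that are trivial on the even part. We use the following facts about automorphisms \cite{Se2}.
\begin{enumerate}
\item[(a)] Every automorphism of $\osp(V)$ is conjugation by an even isometry of $V$.
\item[(b)] Let an automorphism of $\fsl(V)$ or $\psl(V)$ preserve each simple ideal of the even part, and preserve or reverse the standard $\Z$-grading. Then it is conjugation by an even linear map, possibly composed with the negative supertranspose. The condition on the grading is automatic unless $V=\C^{2|2}$.
\item[(c)] An automorphism of $\psl(2|2)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$ which preserves each simple ideal of the even part comes from the group above.
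\end{enumerate}

In rows 1--5 of Table \ref{List}, $\fg$ consists of the supertraceless skew-adjoint maps of a super vector space over $\K=\R$, $\C$ or $\HH$. The form on this space is positive definite Hermitian on the even part and non-degenerate skew-Hermitian on the odd part. For $\C^{n|r,s}$ the latter is $i$ times a Hermitian form of signature $(r,s)$, and $\su(n|r,s)$ is to be divided by its center if $n=r+s$. The involution is conjugation by the indicated map.

In rows 6--11, $\fg$ is the real form in which one factor $\fsl_2$ is split and the other factors are compact. In row 6 the split factor is the third if $\alpha>0$ and the second if $\alpha<0$. We write $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $x$ for an involution in $G_2$, and $e_i$ for the Clifford generators. Finally, $\Sigma_\kappa$ is the surface of constant curvature $\kappa$, and a star denotes the non-compact dual.

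\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|l|l|l}
 & $\fg$ & $\sigma$ & $M(\fg)_\red$, up to covering & $\dim\fp_1$\\ \hline
1 & $\osp(p+q|2m)$ & reflection in $\R^{p|0}$ & $\Gr_p(\R^{p+q})$ & $2pm$\\
2 & $\su(p+q|r,s)$, $r+s\ge1$ & reflection in $\C^{p|0}$ & $\Gr_p(\C^{p+q})$ & $2p(r+s)$\\
3 & $\mathfrak u(p+q|m;\HH)$ & reflection in $\HH^{p|0}$ & $\Gr_p(\HH^{p+q})$ & $4pm$\\
4 & $\su(p+q|r,s)$, $r,s\ge1$ & reflection in $\C^{p|r,0}$ & $\Gr_p(\C^{p+q})\times\Gr_r(\C^{r+s})^*$ & $2(ps+qr)$\\
5 & $\osp(2p|2m)$ & $J\oplus\dots\oplus J$ & $\SO(2p)/\rmU(p)\times\Sp(m;\R)/\rmU(m)$ & $2pm$\\
6 & $D(2,1;\alpha)$ & $(J,J,1)$ & $\Sigma_1\times\Sigma_\alpha$ & $4$\\
7 & $G(3)$ & $(x,1)$ & $G_2/\SO(4)$ & $8$\\
8 & $G(3)$ & $(x,-1)$ & $G_2/\SO(4)$ & $6$\\
9 & $F(4)$ & $(e_1e_2,J)$ & $\Gr_2(\R^7)\times(S^2)^*$ & $8$\\
10 & $F(4)$ & $(e_1\cdots e_4,1)$ & $\Gr_3(\R^7)$ & $8$\\
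11 & $F(4)$ & $(e_1\cdots e_6,J)$ & $S^6\times(S^2)^*$ & $8$
\end{tabular}
\caption{The definite basic triples. Here $p,q,m\ge1$ and $\alpha\in\R\setminus\{0,-1\}$. There are coincidences for special values of the parameters.}\label{List}
\end{table}

\begin{Thm}\label{Definite}
Up to isomorphism, duality and multiplication of $B$ by a non-zero constant, the basic triples with definite $\fp_0$ are exactly those of Table \ref{List}.
\end{Thm}

\begin{Rem}
Row 5 is the series whose definiteness was noticed in \cite[4.14.4]{Go}. Row 6 consists of other real forms of the pairs in \cite[4.14.6]{Go}.
\end{Rem}

\begin{proof}
Let $\fg$ be basic with $\fp_0$ definite, and let $\tau$ be the conjugation of $\fL=\fg^\C$. The dual triple has conjugation $\sigma\tau$. On a complex simple algebra regarded as a real one, every invariant form satisfies $B(iX,iX)=-B(X,X)$. Hence no non-zero complex subspace of it is definite.

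\emph{Step 1. $\fL$ is simple.}
Suppose not. If $\sigma$ preserves the simple ideals of $\fL$, then $\fg$ is complex and $\sigma$ is complex linear, which we have just excluded. Otherwise, after passing to the dual if necessary, $\fg=\fl\oplus\sigma\fl$ for a simple ideal $\fl$, and $B$ is definite on $\fl_0$. For odd $\xi\in\fl$ we have $B([\xi,\xi],[\xi,\xi])=B(\xi,[\xi,[\xi,\xi]])=0$. So $[\fl_1,\fl_1]=0$, contradicting simplicity.

\emph{Step 2. Normal forms.}
We treat $\fsl(2|1)$ as $\osp(2|2)$, and $D(2,1;\alpha)$ with two equal parameters as $\osp(4|2)$. For $\psl(n|n)$ and the remaining $D(2,1;\alpha)$, the isometry $\sigma$ preserves each simple ideal of $\fL_0$. For $D(2,1;\alpha)$ we thus have $\sigma=(x_1,x_2,x_3)$ with $x_i^2=\pm1$, and the product of the three signs is $1$. As $x_i^2=1$ implies $x_i=\pm1$, and $\fp_0\ne0$, the involution is non-trivial on exactly two of the ideals.

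If $\tau$ exchanged two ideals in one of these algebras, $\fg_0$ would have a complex simple ideal on which $\sigma$ is complex linear, hence trivial. For $\psl(n|n)$ this gives $\fp_0=0$, and for $D(2,1;\alpha)$ it contradicts the last paragraph. So $\tau$ preserves each simple ideal as well.

For $\psl(2|2)$, write $\sigma=(x_1,x_2,x_3)$. The third factor $\SL_2$ has a maximal torus which is centralized by $\sigma$ and normalized by $\tau$: take the centralizer of $x_3$ if $x_3\neq\pm1$, and any $\tau$-stable maximal torus otherwise. After a conjugation its weight spaces are those of the standard $\Z$-grading. Then (b) applies, and $\sigma$ is conjugation by a linear map.

For a matrix algebra with defining module $V$, facts (a) and (b) now leave the following possibilities. Either $\tau=\Ad j$ for an even antilinear map $j$ with $j^2=\pm1$, compatible with the form if $\fL=\osp(V)$; or $\fL$ is special linear and $\tau(X)=-X^*$ for a super-Hermitian form. Likewise, either $\sigma=\Ad S$ with $S^2=1$; or $\fL=\osp(V)$ and $\sigma=\Ad S$ with $S^2=-1$; or $\fL$ is special linear and $-\sigma$ is the adjoint for an even bilinear form. In the last case the form is graded-symmetric, after reversing the parity of $V$ if necessary. In the first two cases $\sigma\tau=\tau\sigma$ gives $jS=\pm Sj$ or $S^*=\pm S$. We normalize $B(X,Y)=\str(XY)$.

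\emph{Step 3. The case $S^2=1$.}
Let $V'$ and $V''$ be the eigenspaces of $S$. If $\fL$ is special linear and $jS=Sj$ or $S^*=-S$, then $\ad S$ is a skew-symmetric endomorphism of $\fp_0$ with eigenvalues $\pm2$. This is impossible.

Suppose that $jS=-Sj$, so that $j$ exchanges $V'$ and $V''$. If $\fL=\osp(V)$, then $\fk_0$ contains the non-compact simple algebra $\mathfrak{sp}(V_1')$. It acts non-trivially on $V_1'\otimes V_1''\subset\fp_0^\C$, so $\fp_0$ is not definite. If $\fL$ is special linear, choose real structures $c_i$ on $V'_i$. Let $X_i\in\fp_0$ be equal to $jc_i$ on $V'_i$ and to zero on $V_{1-i}$. Then $X_i^2=j^2$ on $V_i$, so $\str X_0^2$ and $\str X_1^2$ have opposite signs.

In the remaining cases $\fg$ is defined by a super-Hermitian space over $\K=\R$, $\C$ or $\HH$; for $\HH$ we reverse the parity. We again call this space $V$. The decomposition $V=V'\oplus V''$ is orthogonal, and
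\[
\fp_0=\operatorname{Hom}_\K(V_0',V_0'')\oplus\operatorname{Hom}_\K(V_1',V_1'')
\]
with quadratic form proportional to $\operatorname{Re}\tr(T_0^*T_0)-\operatorname{Re}\tr(T_1^*T_1)$. Duality changes the sign of the form on $V'$.

A skew-Hermitian form over $\R$ or $\HH$ is isomorphic to its negative. In these two cases the second summand therefore has split signature and must vanish, say $V_1'=0$. Over $\C$, if any of the four spaces is zero, we can also arrange $V_1'=0$ by reversing the parity or exchanging $V'$ and $V''$. Then $\fp_0$ is non-zero and definite exactly if $V_0'$ and $V_0''$ are, and we obtain rows 1--3. If none of the four spaces is zero, all of them must be definite. Using duality we take $V_0$ positive definite. Then $\fp_0$ is definite exactly if $V_1'$ and $V_1''$ have opposite signs, which is row 4.

\emph{Step 4. The case $S^2=-1$.}
Here $S\in\osp(V)$. If $jS=-Sj$, then $iS\in\fg$ has eigenvalues $\pm2$ on $\fp_0$, which is impossible. So $jS=Sj$. Duality replaces $j$ by $jS$, and we may assume $j^2=1$. Then $\fp_0$ is the tangent space of
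\[
\SO(2p,2q)/\rmU(p,q)\times\Sp(r+s;\R)/\rmU(r,s)
\]
for some $p,q,r,s$ with $r+s\geq 1$. The supertrace has $2pq+2rs$ positive directions on it, and at least $r(r+1)+s(s+1)>0$ negative ones. It is definite exactly if $pq=rs=0$. Changing the signs of $S$ and of the form on $V$, we arrive at row 5.

\emph{Step 5. The case of a bilinear form.}
Let $V=\C^{m|2n}$. By duality we may assume $\tau=\Ad j$, and we rescale the form to be compatible with $j$. Decompose $V_0$ and $V_1$ orthogonally into $a$ and $b$ minimal non-degenerate $j$-invariant subspaces. These have complex dimension $2$, except that those in $V_0$ are lines if $j^2=1$. On the real span of the corresponding projections, $\str X^2$ has signature $(a,b)$, and the identity has square norm $m-2n$.

The supertraceless elements of this span, taken modulo the identity if $m=2n$, lie in $\fp_0$. Their signature is $(a-1,b)$, $(a,b-1)$ or $(a-1,b-1)$, according as $m>2n$, $m<2n$ or $m=2n$. Definiteness forces $V=\C^{1|2}$ or $V=\C^{2|2}$. Both were moved to other cases in Step 2.

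\emph{Step 6. The exceptional algebras.}
For $G(3)$ we have $\sigma=(x,y)$ with $x^2=1$ and $y^2=1$. For $F(4)$ we have $\sigma=(x,y)$ with $(x^2,y^2)=\pm(1,1)$. In both cases $x$ is not central, since otherwise $\fp_0=0$. For $D(2,1;\alpha)$ we number the factors so that $x_3=\pm1$. Then $\sigma$ is always non-trivial on the first simple ideal of $\fg_0$. Since $\fp_0$ is definite, this ideal is compact for $\fg$ or for its dual, and we assume the former.

The irreducible module $\fL_1$ has a real structure, so an even number of its tensor factors are quaternionic. The modules $\C^7$ and $\C^8$ of compact $G_2$ and $\mathrm{Spin}(7)$ are real. It follows that exactly one of the other ideals is $\fsl(2,\R)$. By Schur's lemma, $\tau|_{\fL_0}$ determines $\tau|_{\fL_1}$ up to sign, and the two choices are conjugate under $\mathrm{diag}(i,-i)$ in the split factor. For $D(2,1;\alpha)$ the ratios of the $s_i$ are real, because $B$ is real. Conversely, all these real forms exist \cite{Se1}.

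As $\sigma$ commutes with $\tau$, its components lie in the corresponding real groups. In $G_2$ there is one class of involutions. A non-central $x\in\mathrm{Spin}(7)$ with $x^2=\pm1$ is conjugate to $e_1\cdots e_{2k}$ with $k\in\{1,2,3\}$, and $x^2=(-1)^k$. An element of square $-1$ in $\mathrm{SU}(2)$ or $\SL(2,\R)$ is conjugate to $\pm J$. Except for $G(3)$, all signs can be moved into the first component, which is conjugate to its negative. This leaves the involutions of rows 6--11.

In rows 7, 8 and 10, $\fp_0$ lies in one compact ideal and is definite. In rows 9 and 11 it is definite because of the negative ratio mentioned above. In row 6 it is definite exactly if the second ideal is compact for $\alpha>0$ and split for $\alpha<0$. The curvatures of the two surfaces are proportional to $s_1$ and $s_2$.

Finally, every entry of the table is a symmetric triple, since $[\fp,\fp]+\fp$ is a non-zero ideal of the simple algebra $\fg$.
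\end{proof}

\section{Supermanifolds with Odd Transvections}

\subsection{The Sheaf Generated by the Odd Killing Fields}

Let $M$ have odd transvections. Let $\fl_1$ be the space of odd Killing fields, and put $\fl_0=[\fl_1,\fl_1]$ and $\fl=\fl_0\oplus\fl_1$. We denote by $W_p\subset T_pM$ the space of values of the Lie superalgebra $\fl$ at $p$.

\begin{Lemma}\label{Pointwise}
The spaces $W_p$ form a parallel subbundle $W=W_0\oplus E_1$ of $E$, and $A_XE\subset W$ for all $X\in\fl$. If $M_\red$ is anisotropic, $W$ is non-degenerate.
\end{Lemma}

\begin{proof}
The jets of $\fl_1$ span a $D$-parallel subbundle of $E\oplus\operatorname{End}E$. By hypothesis it contains $E_1\oplus0$, so it has the form $E_1\oplus\fm_1$. Applying (\ref{Kostant}) to sections $(0,A)$ and $(w,0)$, we see that $\fm_1$ is parallel and that
\begin{equation}\label{OddCurv}
R(E_0,E_1)\subset\fm_1 .
\end{equation}
By (\ref{Bracket}), the bracket of odd Killing fields with jets $(w,A)$ and $(w',A')$ has jet
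\[
(Aw'+A'w,\ [A,A']-R(w,w')).
\]
Hence $W_0=\fm_1E_1$, which is parallel. Taking $w=0$ and $A'=0$ shows that the jets of $\fl_0$ contain $W_0\oplus0$. They therefore span $W_0\oplus\fm_0$, where $\fm_0=[\fm_1,\fm_1]+R(E_1,E_1)$. The Bianchi identity and (\ref{OddCurv}) give $R(E_1,E_1)E_0\subset\fm_1E_1$. Thus $\fm_0E_0\subset W_0$, and the first assertion follows.

As before, (\ref{Kostant}) shows that $\fm_0$ is parallel and contains $R(E_0,W_0)$. Let $\cN$ be the radical of $W_0$, and let $\fm'=\{A\in\fm_0\mid AE_0\subset\cN\}$. Both bundles are parallel. For $v,v'\in E_0$, $n\in\cN$ and $w\in W_0$, the vectors $R(v,n)v'$ and $R(v',w)v$ lie in $W_0$, and so
\[
\langle R(v,n)v',w\rangle=\langle R(v',w)v,n\rangle=0 .
\]
This means that $R(E_0,\cN)\subset\fm'$, so $\cN\oplus\fm'$ is $D$-parallel. For $n\in\cN_p$, consider the element of $\fl_0$ with jet $(n,0)$ at $p$. Its jet stays in $\cN\oplus\fm'$, so it reduces to a Killing field of $M_\red$ tangent to $\cN$. If $M_\red$ is anisotropic, then $n=0$.
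\end{proof}

The lemma concerns only values at points, and these do not determine a vector field. To pass to sheaves we differentiate along odd Killing fields.

\begin{Prop}\label{Sheaf}
If $M_\red$ is anisotropic, the $\mathcal O_M$-module generated by $\fl$ is a parallel locally direct subsheaf of the tangent sheaf, with fibres $W_p$.
\end{Prop}

\begin{proof}
On a small coordinate domain $U$ choose homogeneous $X_1,\dots,X_d\in\fl$ whose values form a frame of $W$. Let $\cW$ be the $\mathcal O_M(U)$-module they span. Their Gram matrix is invertible by Lemma \ref{Pointwise}, so the module of vector fields on $U$ is $\cW\oplus\cW^\perp$. Let $I\subset\mathcal O_M(U)$ be the ideal generated by the functions
\[
\langle X,n\rangle,\qquad\langle\nabla_YX,n\rangle,
\]
where $X\in\fl$, $n\in\cW^\perp$, and $Y$ is any vector field. We have to show that $I=0$. By Lemma \ref{Pointwise}, $I$ is contained in the ideal $\mathcal J$ of nilpotent functions.

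Let $Z\in\fl_1$. Differentiating $\langle X_i,n\rangle=0$ gives $\langle X_i,[Z,n]\rangle=\pm\langle[Z,X_i],n\rangle\in I$. Hence $[Z,n]\in\cW^\perp+I\cW$. Since $Z$ preserves the metric and the connection,
\begin{align*}
Z\langle X,n\rangle&=\langle[Z,X],n\rangle\pm\langle X,[Z,n]\rangle,\\
Z\langle\nabla_YX,n\rangle&=\langle\nabla_{[Z,Y]}X\pm\nabla_Y[Z,X],n\rangle\pm\langle\nabla_YX,[Z,n]\rangle .
\end{align*}
Both right-hand sides lie in $I$, so $ZI\subset I$.

Suppose that $I\ne0$, and let $k\ge1$ be maximal with $I\subset\mathcal J^k$. Some $f\in I$ has a non-zero leading term in $\Lambda^k(T_pM)_1^*$ at some point $p$. Choose $Z\in\fl_1$ such that the contraction of this term with $Z_p$ is non-zero. Then $Zf\in I$ but $Zf\notin\mathcal J^k$, a contradiction.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{Thm}\label{Main}
Let $M$ be a Riemannian supermanifold such that $M_\red$ is complete, simply connected and anisotropic. Then $M$ has odd transvections if and only if it is isometric to a product
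\begin{equation}\label{Product}
N\times M_1\times\dots\times M_r\times F(\fh,\fa),
\end{equation}
where $N$ is an ordinary pseudo-Riemannian manifold, the $M_i$ are basic symmetric superspaces, and $(\fh,\fa)$ is admissible. In this case:
\begin{enumerate}
\item[(i)] $M$ is symmetric if and only if $N$ is.
\item[(ii)] If $M$ is symmetric, $N$ can be chosen semisimple. Then the factors are unique up to order and isometry, and $(\fh,\fa)$ is unique up to isomorphism.
\item[(iii)] If $M_\red$ is positive definite, each $M_i$ is, up to scaling, a space of Table \ref{List} or its dual. All these spaces occur.
\end{enumerate}
\end{Thm}

\begin{proof}
A product (\ref{Product}) has odd transvections, since all factors except $N$ are symmetric.

Conversely, let $M$ have odd transvections and decompose it by Theorem \ref{Wu}. Each factor has an anisotropic underlying manifold. It also has odd transvections: restrict a transvection of a product $M'\times M''$ to a slice $M'\times\{q\}$ and take the component tangent to $M'$.

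On the flat factor, parallel fields provide transvections in all directions. On any other factor, $W_p$ is non-degenerate and holonomy invariant by Lemma \ref{Pointwise} and Proposition \ref{Sheaf}. So $W=0$ or $W=E$. In the first case the factor is an ordinary manifold. In the second it has transvections in all directions at all points, because the jets of $\fl$ contain $W\oplus0$. By Proposition \ref{Integration}, $M$ is the product of an ordinary manifold and a space $M(\fg)$.

Decompose $\fg$ into indecomposable triples. Those without odd part contribute to $N$, and Theorem \ref{Dichotomy} applies to the others. The underlying manifold of the product of all factors of type $F$ is flat and anisotropic, hence definite. The direct sum of their admissible pairs is therefore admissible. This proves (\ref{Product}).

If $M$ is symmetric, so are $M_\red$ and its factor $N$. The converse is clear, and (i) follows. Statement (iii) is Theorem \ref{Definite}.

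For (ii), Lemma \ref{Aniso} writes $N$ as the product of a semisimple and a flat space, and we move the flat one into $F(\fh,\fa)$. The triple $\fg$ of $M$ is determined by $M$. Every non-abelian minimal $\sigma$-ideal of $\fg$ lies in one of the summands given by (\ref{Product}). If it meets $\fp_0$ non-trivially, it cannot lie in $\ff(\fh,\fa)$, for it would then be contained in the nilpotent ideal $[\fa,\fa]\oplus\fa$. So the non-abelian minimal $\sigma$-ideals meeting $\fp_0$ are exactly the triples of the $M_i$ and of the indecomposable factors of $N$. The orthogonal complement of their sum is $\ff(\fh,\fa)$, and in it $\fh=\fk_0\oplus\fp_1$ and $\fa=\fp_0\oplus\fk_1$.
\end{proof}

\begin{Cor}
Let $M$ have odd transvections, and let $M_\red$ be a simply connected semisimple symmetric space of any signature. Then $M$ is symmetric. It is the product of an ordinary symmetric space, of basic symmetric superspaces and of a purely odd symmetric superspace.
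\end{Cor}

\begin{proof}
The theorem applies by Lemma \ref{Aniso}. The factor $N$ of $M_\red$ is symmetric. Since $M_\red$ has no flat factor, $\fa_0=0$, and so $\fa=0$ by (A1).
\end{proof}

Reading off the irreducible spaces in Table \ref{List}, we obtain:

\begin{Cor}
Let $S$ be a simply connected irreducible Riemannian symmetric space of dimension at least two. There is a symmetric superspace over $S$ which is not the product of $S$ and a purely odd space if and only if $S$ or its dual is an oriented real, a complex or a quaternionic Grassmannian, $\Sp(m)/\rmU(m)$, or $G_2/\SO(4)$.
\end{Cor}

\subsection{Examples}

\subsubsection{Symmetric Superspaces over Euclidean Space}

Let $\fl=\osp(n|2m)$ with $n,m\ge1$. Let $\fh=\fl\ltimes\fl^*$ carry the form given by the duality pairing, and let it act on $\fa=\R^{n|2m}$ through $\fl$. Then $\fj=\fj^\perp=\fl^*$, and the pair is admissible. The space $F(\fh,\fa)$ has dimension $n|4nm$ and lies over Euclidean $\R^n$. It is not the product of a flat and a purely odd space, since $\fk_1\ne0$. The even part of its triple is not reductive.

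Already the case $\fa=0$ is very large, compare \cite{Co}. Let $L$ be a Lagrangian subspace of $V=\R^{0|2m}$. The $4$-linear forms on $V/L$ with the graded symmetries of a curvature tensor form a space of dimension $m^2(m^2-1)/12$. For each such $R$, the operators $R(v,w)$ map $V$ into $L$ and $L$ to zero. They therefore annihilate $R$, so that $R$ defines a symmetric triple with $\fp=V$. Isomorphic triples correspond to orbits of $\Sp(m;\R)$. Hence these spaces depend on at least $m^2(m^2-1)/12-m(2m+1)$ parameters.

\subsubsection{A Plane Wave with Odd Transvections}

Without anisotropy, odd transvections no longer force the geodesic symmetries, even over a flat manifold. On $\R^{2|2}$ with coordinates $(u,v,\xi_1,\xi_2)$, define a metric by
\[
\langle\partial_u,\partial_v\rangle=1,\qquad\langle\partial_{\xi_1},\partial_{\xi_2}\rangle=1,\qquad\langle\partial_u,\partial_u\rangle=2h(u)\xi_1\xi_2 ,
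\]
all products not determined by graded symmetry being zero. The underlying manifold is the Minkowski plane. Inserting the coordinate fields into the Killing equation shows that
\[
f(u)\partial_{\xi_1}+f'(u)\xi_2\partial_v\qquad\text{and}\qquad f(u)\partial_{\xi_2}-f'(u)\xi_1\partial_v
\]
are Killing fields whenever $f''=-hf$. All Christoffel symbols have value zero. The solution with $f(u_0)=1$ and $f'(u_0)=0$ therefore gives transvections in both odd directions at the points with $u=u_0$.

From (\ref{Kostant}) we get $R(\partial_{\xi_1},\partial_u)\partial_u=h(u)\partial_{\xi_1}$ along $M_\red$. If $h$ is not constant, $\nabla R$ has a non-zero value, and the space is not symmetric.

\subsubsection{Superspaces over the Remaining Symmetric Spaces}

\begin{Prop}\label{Sharp}
Let $S$ be a simply connected pseudo-Riemannian symmetric space. All symmetric superspaces over $S$ are of the form \textup{(\ref{Product})} if and only if $S$ is anisotropic.
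\end{Prop}

\begin{proof}
One direction is Theorem \ref{Main}. Suppose that $S=M(\fb)$ is not anisotropic. By Lemma \ref{Aniso} there is a minimal non-zero $\sigma$-ideal $\fn$ with $\fn\subset\fn^\perp$. The quotient $\fl=\fb/\fn^\perp$ has no proper non-zero $\sigma$-ideal and is generated by its $(-1)$-eigenspace. So it is semisimple, or one-dimensional with $\sigma=-1$.

In the first case let $Q$ be the adjoint module of $\fl$, with the Killing form and the involution $\sigma$. In the second let $Q$ be the Euclidean plane, on which $\fl$ acts by rotations and $\sigma$ by a reflection. Put
\[
\fg_0=\fb,\qquad\fg_1=Q\otimes\R^{2},
\]
where $\R^2$ is a symplectic plane with trivial actions. Define the bracket of odd elements by $B(b,[\xi,\eta])=B(b\xi,\eta)$ for $b\in\fb$. It takes its values in $\fn$, which acts trivially on $\fg_1$. Hence $[[\fg_1,\fg_1],\fg_1]=0$, and $\fg$ is a quadratic Lie superalgebra with an isometric involution.

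No non-zero element of $\fg_1$ commutes with $\fp_0$. An element of $\fk_1$ orthogonal to $[\fp_0,\fp_1]$ would do so, and therefore $[\fp_0,\fp_1]=\fk_1$. Thus $\fg$ is a symmetric triple, and $M(\fg)_\red=S$.

If $M(\fg)$ were of the form (\ref{Product}), then $\fg$ would be the sum of the triples of the factors. None of them is basic, since $[[\fg_1,\fg_1],\fg_1]=0$. So $\fg_1$ would lie in $\ff(\fh,\fa)$, and $\fp_0$ would act on it nilpotently. Some non-zero odd element would then commute with $\fp_0$, a contradiction.
\end{proof}

\end{document}
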